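\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\1}{\mathbf 1}
\newcommand{\oB}{\overline B}
\newcommand{\oX}{\overline X}
\newcommand{\bl}{\bar\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}

\begin{document}

\begin{center}
{\Large\bf Tail Equivalence, Its Refinement and Its Failure\\[3pt] for the $M^X/G/c$ Retrial Queue}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a single server and heavy-tailed service times, the stationary number $L_\mu$ of customers in a retrial queue is known to be tail equivalent to the number $L_\infty$ in the standard queue. The known proofs start from a stochastic decomposition that is not available for several servers. We compare the two queues for any number $c$ of servers. Suppose that the offered load $\rho$ is not an integer, and that service times and batch sizes have a finite moment of order above one. We show that the queues can be coupled so that $L_\mu-L_\infty$ is nonnegative and has a finite exponential moment. This gives a multi-server equivalence theorem. For regularly varying tails we then refine it: if $\rho>1$ and long services dominate large batches, the relative difference of the two tail probabilities at $j$ is asymptotic to an explicit multiple of $(\log j)/j$. Finally we treat integer loads, for service tail index above two and batch sizes with all moments. Equivalence holds when $\rho\le c-2$, but it fails for Pareto service times when $\rho=c-1$, where we compute the limiting ratio.
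\end{abstract}

\section{Introduction}

The stationary distribution of a retrial queue can rarely be written down. Much of the theory therefore compares it with that of the standard queue, which has the same input and an infinite waiting room. For rare events, the question is whether retrials change the probability of severe congestion, and by how much. General accounts of retrial queues are given by Falin and Templeton~\cite{FT} and Phung-Duc~\cite{PD}. Throughout, $L_\mu$ is the stationary number of customers in the system when the retrial rate is $\mu$, and $L_\infty$ is that number in the standard queue.

With light tails, retrials multiply the geometric decay by a power that depends on $\mu$. See Kim, Kim and Ko~\cite{KKKo} for the $M/G/1$ model, and Liu and Zhao~\cite{LZ10} and Kim, Kim and Kim~\cite{KKK} for the $M/M/c$ model. With heavy tails one has instead the \emph{equivalence theorem}
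\begin{equation}\label{equiv}
P\{L_\mu>j\}\sim P\{L_\infty>j\},\qquad j\to\infty .
\end{equation}
Shang, Liu and Li~\cite{SLL} proved it for the $M/G/1$ model with subexponential $L_\infty$. Yamamuro~\cite{Ya} added batch arrivals, and Masuyama~\cite{Ma} treated batch Markovian arrivals. Our starting point is the paper of Liu, Min and Zhao~\cite{LMZ}. For the $M^X/G/1$ model with regularly varying tails, they proved (\ref{equiv}) whichever of the service time and the batch size is heavier. Under a monotonicity condition they also found the relative error in (\ref{equiv}), which is of order $1/j$; see also Liu and Zhao~\cite{LZ18}.

All of these heavy-tailed results concern one server, and they rest on a stochastic decomposition obtained from generating functions. For several servers and general service times the stability condition is known (Morozov~\cite{Mo}). However, no such decomposition is available, and we know of no heavy-tailed asymptotics for the retrial queue. Already the standard queue is delicate. With $c$ servers and offered load $\rho$, congestion is caused by $c-\lfloor\rho\rfloor$ simultaneous long services when $\rho$ is not an integer; see Whitt~\cite{Wh}, Scheller-Wolf and Vesilo~\cite{SV} and Foss and Korshunov~\cite{FK06,FK12}. For $c=2$ and $\rho=1$, Blanchet and Murthy~\cite{BM} identified two competing causes and obtained the order of the delay tail.

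In this paper we compare the $M^X/G/c$ queues with and without retrials for every $c$. There are three results.

First, at non-integer load we construct a coupling in which $\Delta=L_\mu-L_\infty$ is nonnegative and has an exponential moment (Theorem~\ref{key}). Only moments of order above one are assumed, so $L_\infty$ itself may have infinite mean. This result takes the place of the decomposition. It implies (\ref{equiv}) whenever the tail of $L_\infty$ is square-root insensitive, with no further knowledge of that tail. It also says something for $c=1$, because the independent summand in the decomposition of~\cite{LMZ} has a regularly varying tail.

Second, for regularly varying tails we prove (\ref{equiv}) at every non-integer load and refine it (Theorem~\ref{main}). Let the service time have no atoms, mean $\beta_1$ and tail index $a>1$. If $k=\lfloor\rho\rfloor\ge1$ and large batches are negligible, then
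\[
\frac{P\{L_\mu>j\}}{P\{L_\infty>j\}}-1\ \sim\ \frac{k(c-k)(a-1)}{\beta_1\mu(\rho-k)}\cdot\frac{\log j}{j}.
\]
No monotonicity condition is needed. The logarithm appears because $k$ servers keep working while the orbit grows, and at orbit size $n$ each of them loses about $1/(n\mu)$ units of time per service.

Third, the equivalence theorem is false in general for $c\ge2$. For $a>2$ and batches with all moments, the only load at which it can fail is $\rho=c-1$, and there it fails for Pareto service times (Theorem~\ref{integer}). One blocked server then leaves a critically loaded system. Its orbit behaves like a Bessel process whose dimension depends on $\mu$.

Section~\ref{sec:pre} describes the model and the coupling, and Section~\ref{sec:drift} gives drift estimates. The key result is proved in Section~\ref{sec:key}. Section~\ref{sec:long} studies the queue during long services. Sections~\ref{sec:main} and~\ref{sec:int} contain the refined equivalence theorem and the integer case. Examples and remaining questions are in Section~\ref{sec:ex}. The results that we quote are collected in the appendix.

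\section{Preliminaries}\label{sec:pre}

Batches arrive at $c$ identical servers according to a Poisson process of rate $\lambda$. Their sizes are independent copies of $X\ge1$, with mean $\chi_1$. Arriving customers occupy the idle servers, and those left over join the orbit. Each customer in the orbit retries at exponential rate $\mu$ until it finds an idle server. Service times are independent copies of $B>0$, with mean $\beta_1$. The value $\mu=\infty$ stands for the standard queue, whose waiting line we also call the orbit. Put
\[
\bl=\lambda\chi_1,\qquad \rho=\bl\beta_1,\qquad k=\lfloor\rho\rfloor,\qquad m=c-k,
\]
and write $\oB(x)=P\{B>x\}$ and $\oX(x)=P\{X>x\}$. We always assume that
\begin{equation}\label{standing}
\rho<c,\qquad EB^p+EX^p<\infty\quad\mbox{for some }p\in(1,2].
\end{equation}
The letter $C$ denotes finite constants that may change from line to line.

The state is $\xi=(Q,R_1,\dots,R_c)$, where $Q$ is the orbit size and $R_i$ is the residual service time at server $i$, equal to $0$ if that server is idle. It is a right-continuous strong Markov process. Let $R_{(1)}\le\dots\le R_{(c)}$ be the ordered residuals, with $R_{(c+1)}=\infty$. Let $\iota$ be the number of idle servers, and set
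\[
L=Q+c-\iota,\qquad J=\1\{Q\ge1,\ \iota\ge1\},\qquad I(t)=\int_0^t\iota(s)\,ds .
\]
For $\mu=\infty$ we have $J(t)=0$, and we read $\mu J$ as $0$. Let $A(t)$ be the number of customers arriving in $(0,t]$, and $N(t)$ the number of services starting there.

Services are numbered in the order in which they start. The $n$th starts at time $T_n$, and its length $B_n$ is drawn at that moment. We regard a batch as first joining the orbit and then triggering $\min(X,\iota)$ starts, one after another. Thus every start moves one customer from the orbit to an idle server. The state just before the $n$th start is denoted by $\xi_n^-$. We shall use the following facts.

\medskip\noindent{\bf Fact A} (balance of work). With the martingale $G(t)=\beta_1A(t)-\rho t+\sum_{n\le N(t)}(B_n-\beta_1)$,
\begin{equation}\label{balance}
\beta_1Q(t)+\sum_iR_i(t)=\beta_1Q(0)+\sum_iR_i(0)+(\rho-c)t+G(t)+I(t).
\end{equation}

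\noindent{\bf Fact B} (number of starts). The services starting in an interval of length $y$ satisfy
\begin{equation}\label{capacity}
\sum\min(B_n,1)\le c(y+1).
\end{equation}
Put $e^{-\gamma_0}=Ee^{-\min(B,1)}$. By Chernoff's bound, from any state,
\begin{equation}\label{starts}
P\{N(y)\ge n\}\le e^{c(y+1)-\gamma_0n}.
\end{equation}
For $\mu<\infty$, the number of successful retrials in $(0,t]$ is a unit Poisson process evaluated at $\mu\int_0^tQJ\,ds$. Since $Q\iota\le cQJ$, it follows that, from any state,
\begin{equation}\label{idle}
P\Big\{\int_0^tQ\,dI>Ct\Big\}\le Ce^{-t},\qquad t\ge1.
\end{equation}
For $\mu=\infty$ this integral is zero.

\medskip\noindent{\bf Fact C} (drift criterion). Let $f\ge0$ be a locally Lipschitz function of the state, and put
\[
\cD f(Q,R)=\frac{d}{dt}f(Q,(R-t)^+)\Big|_{t=0+}+\lambda E[f(Q+X,R)-f(Q,R)].
\]
In a state with $J=1$, let $\cS f$ be the expected change of $f$ caused by a start. Let $g_1,g_2,h\ge0$. Suppose that $\cS f\le-2g_2$ in all such states, and that $\cD f-\mu QJg_2\le h-g_1$ before a stopping time $T$. Retrials succeed at rate $\mu QJ$, and every other start has $\cS f+g_2\le0$. Hence
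\[
f(\xi(t))+\int_0^t(g_1-h)\,ds+\sum_{n\le N(t)}g_2(\xi_n^-),
\]
stopped at $T$, is a local supermartingale. Consequently,
\begin{equation}\label{dynkin}
E\Big[\int_0^Tg_1\,dt+\sum_{n\le N(T)}g_2(\xi_n^-)\Big]\le f(\xi(0))+E\int_0^Th\,dt .
\end{equation}

\noindent{\bf Fact D} (coupling). Start the retrial queue and the standard queue empty. Give them the same customer arrival times $\alpha_1\le\alpha_2\le\cdots$ and the same sequence $(B_n)$. Quantities of the standard queue carry the index $\infty$. As in Kiefer and Wolfowitz~\cite{KW},
\begin{equation}\label{kw}
T_n^\infty=\max\big(\alpha_n,\ \mbox{the $c$th largest of }T_i^\infty+B_i,\ i<n\big),
\end{equation}
where the second entry is $0$ for $n\le c$. The times $T_n$ satisfy the same relation with $\ge$ in place of equality. By induction $d_n:=T_n-T_n^\infty\ge0$, and therefore $\Delta(t):=L(t)-L_\infty(t)\ge0$.

Let $\tau$ be the first time after $\alpha_1$ at which the retrial queue is empty. The pair of queues regenerates at $\tau$, and we call $[0,\tau)$ a \emph{cycle}. The law of $\tau$ has a density, and $E\tau<\infty$ by Lemma~\ref{clear} below. Thus $(L(t),L_\infty(t))$ converges in law to a pair with
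\begin{equation}\label{cycle}
P\{(L_\mu,L_\infty)\in\cdot\,\}=\frac1{E\tau}E\int_0^\tau\1\{(L(t),L_\infty(t))\in\cdot\,\}\,dt .
\end{equation}
We put $\Delta=L_\mu-L_\infty$. Wald's identity gives $EN(\tau)=\bl E\tau$.

\section{Drift estimates}\label{sec:drift}

Any $k+1$ servers can carry the load, so we use a test function that ignores the $m-1$ largest residuals. Fix $b_1>\beta_1$ with $\bl b_1<k+1$, and then $K$ with $cE(B-K)^+<b_1-\beta_1$. Define
\[
U=b_1Q+\sum_{i=1}^{k+1}R_{(i)}+c\,(R_{(k+1)}-K)^+ .
\]
Call a state \emph{slack} if $\iota\ge1$ and $R_{(k+1)}\le K$. Between jumps $U$ does not increase, and outside slack states it decreases at rate at least $k+1$. A batch adds $b_1X$ to $U$. With $B'=\min(B,R_{(k+2)})$, a start adds $B'$ to the sum of the $k+1$ smallest residuals and replaces $R_{(k+1)}$ by $\max(R_{(k+1)},B')$. So it adds to $U$ at least $-b_1$ and at most
\begin{equation}\label{jump}
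B'+c(B'-K)^+-b_1\ \le\ Y:=B+c(B-K)^+-b_1 .
\end{equation}
Fix $\gamma>0$ with $EY\le-3\gamma$ and $\bl b_1\le k+1-2\gamma$. Fix $u_0\ge cK$ such that $\gamma\mu Q\ge k+1$ in slack states with $U>u_0$. (The standard queue spends no time in such states.) Let $\tau_0=\inf\{t\ge0:U(t)\le u_0\}$.

If $\rho$ is not an integer, then $k$ servers are strictly overloaded. In this case we take $K$ so large that there is also a number $b_2$ with $k/\bl<b_2<E\min(B,K)$, and we define
\[
Z=b_2Q+\sum_{i=1}^c\min(R_i,K).
\]
Between jumps $Z$ decreases at rate at most $c$, and at rate at most $k$ when $R_{(k+1)}>K$. A batch adds $b_2X$. A start adds $\min(B,K)-b_2$, which has positive mean.

For a set of states, let $\mathcal O(\cdot)$ be the time spent in it before $\tau_0$ plus the number of $n\le N(\tau_0)$ for which $\xi_n^-$ belongs to it.

\begin{lemma}\label{drift}
The following hold for every initial state, with constants that do not depend on it.
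\begin{description}
\item[(i)] $E\tau_0\le U(0)/\gamma$.
\item[(ii)] $E\mathcal O(x-1\le U\le x)\le C$ for all $x$. If $\rho$ is not an integer, then $E\mathcal O(Q=i)\le C$ for all $i$.
\item[(iii)] Let $\tau[y]$ be the first time at which $U\le u_0$, or $R_{(k+1)}>y$, or a batch larger than $y$ arrives. There is $\theta_0>0$ such that, for large $y$ and $0<\theta\le\theta_0y^{-1}\log y$, the process $e^{\theta U(t)+\gamma\theta t}\1\{t<\tau[y]\}$ is a supermartingale.
\end{description}
\end{lemma}

\begin{proof}
Let $f\ge0$ be nondecreasing, with left derivative $f'$. Suppose that for all $u$,
\begin{equation}\label{test}
Ef(u+Y)-f(u)\le(EY+\gamma)f'(u),\qquad \lambda[Ef(u+b_1X)-f(u)]\le(\bl b_1+\gamma)f'(u).
\end{equation}
Then $\cS f(U)\le-2\gamma f'(U)$ and $\cD f(U)\le(-\gamma+(k+1)\1_{\rm slack})f'(U)$. So Fact~C applies up to $\tau_0$, with $g_1=g_2=\gamma f'(U)$ and $h=0$. The choice $f(u)=u$ gives (i).

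For (ii) take $f(u)=(b+(x-u)^+)^{-\eta}$, with $0<\eta<p-1$ and $b\ge1$. For $u>x$, (\ref{test}) is clear. For $u\le x$, put $D=b+x-u$. Then
\[
\frac{Ef(u+Y)-f(u)}{f'(u)}\le E\Big[\frac D\eta\big((1-Y/D)^{-\eta}-1\big);\,Y\le\frac D2\Big]+\frac{D^{1+\eta}}\eta P\Big\{Y>\frac D2\Big\}.
\]
The right side tends to $EY$ as $D\to\infty$, and the same computation applies to $b_1X$. So (\ref{test}) holds for large $b$, and (\ref{dynkin}) gives the first claim.

For the second claim take $f=e^{-\eta(Z-x)^+}$ with $\eta>0$ small. If $Z\le x$, then $\cS f\le0$ and $\cD f\le0$. If $Z>x$, the properties of $Z$ give, for some $\gamma_1>0$,
\[
\cS f\le-2\gamma_1f,\qquad \cD f\le\big(-\gamma_1+C\1\{R_{(k+1)}\le K\}\big)f .
\]
Apply Fact~C with $g_1=g_2=\gamma_1f\1\{Z>x\}$ and $h=Cf\1\{Z>x,\,R_{(k+1)}\le K\}$. On $\{R_{(k+1)}\le K\}$ the difference $Z-b_2U/b_1$ is bounded. The first claim therefore bounds $E\int_0^{\tau_0}h\,dt$ by a geometric series. Since $0\le Z-b_2Q\le cK$, the choice $x=b_2i-1$ completes (ii).

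For (iii) take $f(u)=e^{\theta u}$, and replace it by $0$ as soon as $R_{(k+1)}$ or a batch exceeds $y$. By (\ref{jump}), the surviving jumps of $U$ are at most $Cy$. So (\ref{test}) is needed only with $Y$ and $b_1X$ truncated at $Cy$. It then follows from $e^v-1-v\le|v|^pe^{v^+}$, because $\theta^{p-1}e^{C\theta y}\to0$ when $C\theta_0<p-1$. Fact~C shows that the drift of $f(U)$ is at most $-\gamma\theta f(U)$, which proves (iii).
\end{proof}

\section{Key result: an exponential moment for $L_\mu-L_\infty$}\label{sec:key}

\begin{theorem}[Key result]\label{key}
Assume (\ref{standing}), let $0<\mu<\infty$, and suppose that $\rho$ is not an integer. Then, in the coupling of Fact~D,
\[
L_\mu=L_\infty+\Delta,\qquad \Delta\ge0,\qquad Ee^{\theta\Delta}<\infty\quad\mbox{for some }\theta>0 .
\]
\end{theorem}

The retrial queue falls behind only while $J=1$. We cannot wait for the system to empty before discounting this lost time, since one long service can keep it occupied for a long period. We show that a loss is already forgotten when all the \emph{newer} work has been cleared.

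\subsection{A pathwise bound on the lag}

Define the \emph{lag}
\[
M(t)=\max\Big((t-T^\infty_{N(t)+1})^+,\ \max\{d_n:T_n\le t<T_n+B_n\}\Big),
\]
where an empty maximum is $0$. By (\ref{kw}), it is determined by the history of the retrial queue up to time $t$. Since $Q-Q_\infty=N_\infty-N$,
\begin{equation}\label{lagcount}
|\Delta(t)-(N_\infty(t)-N(t))|\le c,\qquad T_n^\infty\in[t-M(t),t]\quad\mbox{for }N(t)<n\le N_\infty(t).
\end{equation}
Let $\sigma(s)$ be the first time $t\ge s$ at which, in the retrial queue, the orbit is empty and every service in progress started at or before $s$.

\begin{lemma}\label{path}
For $s\le t$ we have $M(t)\le M(s)+\int_s^tJ(v)\,dv$. Moreover,
\[
M(t)\le\Lambda(t):=\int_0^tJ(s)\,\1\{\sigma(s)>t\}\,ds .
\]
\end{lemma}

\begin{proof}
If service $n$ starts at time $t$, then $d_n=t-T_n^\infty\le M(t-)$. Hence $M$ has no upward jumps. Consider an interval without arrivals, starts or completions in the retrial queue. There the second entry in $M$ is constant, and the first grows at rate at most $1$. If $Q=0$, then $T^\infty_{N(t)+1}\ge\alpha_{N(t)+1}>t$, so the first entry is $0$. If all servers are busy, then (\ref{kw}) gives
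\[
T^\infty_{N(t)+1}\ge\min_n(T_n^\infty+B_n)>t-\max_nd_n ,
\]
where $n$ runs over the $c$ services in progress. So the first entry is at most the second. Thus $M$ can increase only while $J=1$, which proves the first claim.

At time $\sigma(s)$ the first entry is $0$, and every service in progress was in progress at time $s$. Hence $M(\sigma(s))\le M(s)$.

Fix $t$ and put $g(s)=\inf_{s\le v\le t}M(v)$, so that $g(0)=0$ and $g(t)=M(t)$. By the first claim $g$ is Lipschitz, with $0\le g'\le J$ almost everywhere. Take $s<t$ with $g'(s)>0$ and $J(s)=1$. Then $g(s')>g(s)$ for all $s'\in(s,t]$, and right-continuity gives $g(s)=M(s)$. Also $\sigma(s)>s$, because $Q(s)\ge1$. If $\sigma(s)\le t$, we would get $g(\sigma(s))\le M(s)=g(s)$, a contradiction. So $g'(s)\le J(s)\1\{\sigma(s)>t\}$ almost everywhere, and integration completes the proof.
\end{proof}

\subsection{The time needed to clear new work}

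\begin{lemma}\label{clear}
Mark any subset of the services in progress at time $0$, with total residual $R^*$, and mark all later services. Let $\sigma$ be the first time at which the orbit is empty and no marked service is in progress. Then $E\sigma\le C(1+U(0)+R^*)$. If $\rho$ is not an integer, there is a function $H$ of the state, with $1\le H\le C(1+U)^p$, such that
\[
E\int_0^\sigma(1+JH)\,dt\le C\,(H(0)+R^*).
\]
\end{lemma}

\begin{proof}
We first show that, for $(F,g)=(U,1)$ and for $(F,g)=(H,1+JH)$, there are positive constants $\gamma_1,C_0,u_1$ and a function $g_2\ge\gamma_1$ with
\begin{equation}\label{FG}
\cS F\le-3g_2,\qquad \cD F-\mu QJg_2\le-\gamma_1g+C_0\1\{U\le u_1\}.
\end{equation}
For $(U,1)$ this holds with $g_2=\gamma$.

For the second pair, put $u=U+b$ and $z=Z+b$, where $b\ge cK+2$. Then $z\le2u$. On $\{R_{(k+1)}\le K\}$ we also have $u\le C_1z$, with $C_1=2+b_1/b_2$. Fix $0<\eta\le\min(p-1,\gamma/(cC_1))$ and let
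\[
H=u^pz^{-\eta}.
\]
Then $H\ge1$ and $H/z\ge1/4$. Let $Y_1,Y_2$ be bounded below, with $E|Y_1|^p+E|Y_2|<\infty$. As $b\to\infty$, uniformly in $u,z\ge b$,
\begin{equation}\label{expand}
E\big[(1+Y_1/u)^p(1+Y_2/z)^{-\eta}\big]-1=\frac{pEY_1+o(1)}u-\frac{\eta EY_2+o(1)}z .
\end{equation}
Indeed, the left side is the sum of the means of $[(1+Y_1/u)^p-1](1+Y_2/z)^{-\eta}$ and of $(1+Y_2/z)^{-\eta}-1$. Multiply these by $u$ and by $z$ respectively, and use dominated convergence.

Apply (\ref{expand}) to a start, with $Y_1=Y$ and $Y_2=\min(B,K)-b_2$. Both terms are negative, so $\cS H\le-3\gamma_2H/z$ for some $\gamma_2>0$ and all large $b$. Next apply it to a batch, and add the motion between jumps. Outside slack states this gives
\[
\frac{\cD H}H\le\frac{-2\gamma+o(1)}u+\frac{\eta r+o(1)}z,\qquad
r=\begin{cases}k-\bl b_2<0,&R_{(k+1)}>K,\\ c,&R_{(k+1)}\le K.\end{cases}
\]
In the second case $u\le C_1z$, so the first term dominates by the choice of $\eta$. In slack states $\cD H\le CH/z$. After fixing a large $b$ and decreasing $\gamma_2$, we therefore have
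\[
\cD H\le(-\gamma_2+C\1_{\rm slack})H/z .
\]
Take $g_2=\gamma_2H/z$. Half of the term $\mu QJg_2$ exceeds a positive multiple of $JH$, because $Q/z$ is bounded below for $Q\ge1$. The other half cancels the slack term unless $Q$ is bounded, and in that case $U$ and $H$ are bounded. This proves (\ref{FG}).

Choose $K_1$ with $C_0E(B-K_1)^+\le\gamma_1$, and apply Fact~C to $F+C_0\sum_{\rm marked}(R_i-K_1)^+$. Let $\mathcal C$ be the set where $U\le u_1$ and all marked residuals are at most $K_1$. We obtain
\[
\gamma_1E\int_0^\sigma g\,dt\le F(0)+C_0R^*+C_0E\int_0^\sigma\1_{\mathcal C}\,dt .
\]
In $\mathcal C$ we have $Q\le u_1/b_1$, and some server is free within time $u_1$. Put $t_0=u_1+(1+2\beta_1)u_1/b_1+K_1+2\beta_1$. Suppose that no batch arrives for time $t_0$. Suppose also that each of the next $Q$ starts needs at most one unit of time with $J=1$, and has service length at most $2\beta_1$. Then $\sigma$ occurs within time $t_0$. This event has probability at least some $p_0>0$, uniformly on $\mathcal C$. By the strong Markov property, $E\int_0^\sigma\1_{\mathcal C}\,dt\le t_0/p_0$.
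\end{proof}

Marking all services at time $\alpha_1$ shows that $E\tau<\infty$. For non-integer $\rho$ it also gives $E\int_0^\tau JH\,dt<\infty$.

\subsection{Proof of the key result}

\begin{proof}[Proof of Theorem~\ref{key}]
We use the method of Kac's moment formula (see~\cite{FP}). Expand $\Lambda(t)^n$ over ordered times $s_1<\dots<s_n<t$. The conditions $\sigma(s_i)>t$ imply $s_{i+1}<\sigma(s_i)$. Hence
\[
\int_0^\tau\frac{\Lambda(t)^n}{n!}\,dt\le\int_0^\tau ds_1\,J(s_1)\int_{s_1}^{\sigma(s_1)}ds_2\,J(s_2)\cdots\int_{s_{n-1}}^{\sigma(s_{n-1})}ds_n\,J(s_n)\int_{s_n}^{\sigma(s_n)}dt .
\]
Take expectations from the inside out, using the Markov property and Lemma~\ref{clear} with $R^*=0$. The innermost integral is replaced by $CH(s_n)$, the next by $C^2H(s_{n-1})$, and so on. The mean of the left side is therefore at most $C^nE\int_0^\tau JH\,ds$. So $E\int_0^\tau e^{\theta\Lambda(t)}dt<\infty$ for $\theta<1/C$.

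The process $\Lambda$ regenerates at $\tau$, since $\sigma(s)\le\tau$ for $s<\tau$. By (\ref{lagcount}), Lemma~\ref{path}, and (\ref{starts}) for the standard queue,
\[
P\{\Delta(t)>c+n\}\le P\{\Lambda(t)\ge y\}+e^{c(y+1)-\gamma_0n}.
\]
Take $y=\gamma_0n/(2c)$ and pass to the long-run average over $t$. Both terms then decay exponentially in $n$.
\end{proof}

Condition (\ref{sqrt}) below is the square-root insensitivity of Jelenkovi\'c, Mom\v{c}ilovi\'c and Zwart~\cite{JMZ}. It holds for regularly varying tails, lognormal tails, and Weibull tails of shape below $1/2$.

\begin{corollary}[Equivalence theorem]\label{cor}
Under the assumptions of Theorem~\ref{key}, for every $r>0$ we have $EL_\mu^r<\infty$ if and only if $EL_\infty^r<\infty$. Furthermore, (\ref{equiv}) holds if
\begin{equation}\label{sqrt}
P\{L_\infty>x-\sqrt x\}\sim P\{L_\infty>x\},\qquad x\to\infty.
\end{equation}
\end{corollary}

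\begin{proof}
The first claim is immediate. Iterating (\ref{sqrt}) $O(\sqrt j)$ times gives $P\{L_\infty>j\}=e^{-o(\sqrt j)}$. The second claim now follows from
\[
P\{L_\infty>j\}\le P\{L_\mu>j\}\le P\{L_\infty>j-\sqrt j\}+Ce^{-\theta\sqrt j}.\qedhere
\]
\end{proof}

\section{Asymptotic behaviour during long services}\label{sec:long}

For $l\ge1$ put $n_l(x)=x^{l-1}\oB(x)^l$, and let $\varphi(x)=n_m(x)+\oX(x)$. From now on we make the following assumptions.
\begin{description}
\item[A1.] $\oB$ is regularly varying with index $-a$, where $a>1$.
\item[A2.] Either $\oX$ is regularly varying with index below $-1$, or $\oX(x)=o(n_m(x))$.
\end{description}
They imply the moment condition in (\ref{standing}). A third assumption is used only where it is named.
\begin{description}
\item[A3.] The law of $B$ has no atoms, or $\rho<2$.
\end{description}
In this section $0<\mu\le\infty$, and $\rho$ may be an integer.

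For random quantities, $O(\cdot)$ and $o(\cdot)$ are meant in probability. For a process we write $F(t)=o(t)$ if, for each $\eta>0$, the probability that $|F(t)|>\eta t$ for some $t\ge t_0$ tends to $0$ as $t_0\to\infty$, uniformly over the initial states considered. The symbols $O(t)$ and $o(\log t)$ are read in the same way. The strong law for the input sequences gives estimates of this kind, since those sequences do not depend on the initial state.

\subsection{The fluid path}

\begin{lemma}\label{fluid}
Suppose that $\xi(0)/x\to(q_0,y_1,\dots,y_c)$ as $x\to\infty$. Then, in probability and uniformly for bounded $t$, we have $R_i(xt)/x\to(y_i-t)^+$ and $Q(xt)/x\to q(t)$, where
\begin{equation}\label{q}
\beta_1q(t)=\Big[\beta_1q_0+(\rho-c)t+\sum_i\min(y_i,t)\Big]^+ .
\end{equation}
For each $\eta>0$, the increase of $I$ up to time $xt$ on $\{Q\ge\eta x\}$ is $O(1)$.
\end{lemma}

\begin{proof}
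The last claim follows from (\ref{idle}). By (\ref{starts}) there are $O(x)$ starts. So the new service times and the martingale $G$ are uniformly $o(x)$, which gives the limit of $R_i$. Let $f(t)$ be the expression in brackets in (\ref{q}). By (\ref{balance}), $\beta_1Q(xt)/x=f(t)+I(xt)/x+o(1)$. As $Q\ge0$, we get $I(xt)/x\ge\sup_{s\le t}(-f(s))^+-o(1)$. Looking at the last time at which $Q\le\eta x$, if there is one, gives the reverse inequality up to $\beta_1\eta$. Finally, $f$ is concave and $f(0)\ge0$, so the supremum equals $(-f(t))^+$.
\end{proof}

For $y\in(0,\infty)^l$, let $q_y$ be the path (\ref{q}) with $q_0=0$ and with the remaining $c-l$ residuals equal to $0$. Let $\ell(y)$ be the length of the interval $\{t:q_y(t)>1\}$. Define
\begin{equation}\label{Phi}
\nu_l(dy)=\frac{\bl^{\,l}}{l!}\Big(\sum_{i=1}^l\frac a{y_i}\Big)\prod_{i=1}^ly_i^{-a}\,dy,\qquad \Phi_l=\int\ell(y)\,\nu_l(dy).
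\end{equation}
The measure $\nu_l$ is finite on $(\eps,\infty)^l$. It is homogeneous of degree $-l(a-1)-1$, which is the index of $n_l$.

\subsection{Overlaps of long services}

An \emph{$(l,x)$-epoch} is an instant at which a service longer than $x$ starts and at least $l$ residuals then exceed $x$.

\begin{lemma}\label{epochs}
\begin{description}
\item[(i)] For $x\ge1$, the expected number of $(l,x)$-epochs in a cycle is at most $Cn_l(x)$.
\item[(ii)] Let $l\le m$, or let $l=m+1$ and $\rho$ be an integer. Fix $\eps>0$. Take the mean measure of the $(l,\eps x)$-epochs of a cycle and divide it by $n_l(x)E\tau$. Under this measure, as $x\to\infty$, the $l$ largest residuals, divided by $x$ and listed in random order, converge weakly to $\nu_l$ restricted to $(\eps,\infty)^l$. The orbit size and the other residuals are $o(x)$. If $l\le m$, they are tight, and so is the lag $M$.
\end{description}
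\end{lemma}

\begin{proof}
Call $l$ services of the cycle an \emph{$(l,x)$-tuple} if all their residuals exceed $x$ when the last of them starts. Let $\mathcal N_l(x)$ be the expected number of tuples. Then $\mathcal N_1(x)=\bl E\tau\,\oB(x)$.

Consider an $(l-1,x)$-tuple whose last service starts at time $S$, with smallest residual $r>x$ at that time. It is extended to an $(l,x)$-tuple by exactly those later services $n$ with $T_n<S+r-x$ and $B_n>x$. Now $B_n$ is independent of everything that precedes its start. So, in computing means, we may sum over all starts in this period and attach to each the law of $B$ restricted to $(x,\infty)$. By (\ref{starts}), the period contains at most $C(1+r-x)$ starts on average. Hence
\[
\mathcal N_l(x)\le C\,\oB(x)\Big[\mathcal N_{l-1}(x)+\int_x^\infty\mathcal N_{l-1}(s)\,ds\Big].
\]
Induction and Karamata's theorem give $\mathcal N_l\le Cn_l$, which proves (i). Each $(l,x)$-epoch completes between $1$ and $2^c$ tuples, and exactly one unless it is also an $(l+1,x)$-epoch. Since $n_{l+1}=o(n_l)$, it suffices to prove (ii) for tuples. By homogeneity we may take $\eps=1$.

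Let $l=1$. The state and the lag before a start are distributed according to a fixed finite measure, independently of the length of that service. Any further services starting at the same instant have independent lengths. This proves (ii) for $l=1$.

For the induction step, the estimate above shows that tuples with $r>Dx$ contribute a fraction that is small when $D$ is large. For the remaining tuples, the other $c-l+1$ servers form a queue of the same type during $[S,S+r)$. By induction, its initial state and $M(S)$ are tight.

If $l\le m$, then $c-l+1>\rho$. By Lemma~\ref{clear}, this smaller queue empties after a tight time and then runs through independent cycles of finite mean. So its starts occur at asymptotic rate $\bl$. All but an arbitrarily small fraction of them lie in cycles of bounded length with boundedly many customers. At these starts $Q$ and the other residuals are bounded. So is $(M-M(S))^+$, because $M\le M(S)$ whenever the smaller queue is empty, and $M$ grows at rate at most $1$.

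If $l=m+1$ and $\rho=k$, then Lemma~\ref{fluid} applies with $q\equiv0$. So starts again occur at asymptotic rate $\bl$, while $Q$ and the other residuals are $o(x)$.

In both cases (\ref{starts}) makes the convergence of the number of starts hold in mean. Write $\nu_{l-1}(\cdot)$ also for the density of $\nu_{l-1}$. The limiting density of the scaled residuals on $(1,\infty)^l$ is then
\[
\bl a\,y_l^{-a-1}\int_0^\infty\nu_{l-1}(y_1+s,\dots,y_{l-1}+s)\,ds=\frac{\bl^{\,l}}{(l-1)!}\,\frac a{y_l}\prod_{i=1}^ly_i^{-a}.
\]
Its symmetrization is the density of $\nu_l$.
\end{proof}

\subsection{The servers that remain}

While $m$ servers are blocked, the others form a queue with $k\le\rho$ servers. The next lemma measures the capacity that this queue loses through retrials.

\begin{lemma}\label{sat}
Consider the queue with the same input but only $k$ servers, started from a bounded set of states. Then
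\begin{equation}\label{satlln}
I(t)=o(t),\qquad \beta_1Q(t)=(\rho-k)t+o(t),\qquad \beta_1N(t)=kt+o(t).
\end{equation}
Under A3,
\begin{equation}\label{QdI}
\int_0^tQ\,dI=\frac{k}{\beta_1\mu}\,t+o(t).
\end{equation}
If in addition $\rho>k$, then $I(t)=\dfrac{k}{\mu(\rho-k)}\log t+o(\log t)$.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. Facts~A and~B do not require stability. They give $\beta_1Q(s)=(\rho-k)s+I(s)+o(t)$ uniformly in $s\le t$, and
\[
\tfrac12I(t)^2-o(t)I(t)\le\beta_1\int_0^tQ\,dI=O(t).
\]
This proves (\ref{satlln}).

For (\ref{QdI}) we may assume $\mu<\infty$. As $I(t)=o(t)$, only $o(t)$ batches find an idle server. So there are $kt/\beta_1+o(t)$ successful retrials. The Poisson time change in Fact~B then gives $\mu\int_0^tQJ\,ds=kt/\beta_1+o(t)$.

Since $0\le Q\iota-QJ\le kQ\1\{\iota\ge2\}$, we are done if $k=1$. Otherwise, by the same time change, it suffices to show that only $o(t)$ starts occur in states with $\iota\ge2$. Their number is at most $k$ plus the number of completions that find another server idle.

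Fix $h>0$. Such a completion may come more than $h$ after the preceding completion. In that case some server was idle throughout the gap, so this happens at most $I(t)/h$ times. To count the other completions, call service $n$ \emph{close} if $B_n$ is within $h$ of one of the residuals in $\xi_n^-$, the zero residuals included. If two services end within $h$ of each other, the one that started later is close, unless both were present at time $0$. Each service belongs to at most two pairs of consecutive completions.

Given the past, a service is close with probability at most $k\omega(h)$, where $\omega(h)=\sup_xP\{|B-x|\le h\}$. By Azuma's inequality, at most $k\omega(h)N(t)+o(t)$ of the services started by time $t$ are close. Since $B$ has no atoms, $\omega(h)\to0$ as $h\downarrow0$. This proves (\ref{QdI}).

For the last claim, let $F(t)$ be the left side of (\ref{QdI}). Write $dI=dF/Q$ for large $t$, use (\ref{satlln}), and integrate $\int dF(s)/s$ by parts.
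\end{proof}

\subsection{Segments of a cycle}

Suppose that a family of epochs has been chosen, with $U>u_0$ at each of them. We cut the set $\{t<\tau:U(t)>u_0\}$ into \emph{segments}. A segment begins at an epoch or when $U$ jumps above $u_0$. It ends at the next epoch or when $U\le u_0$, whichever comes first. A segment that does not begin at an epoch is \emph{ordinary}. Each segment begins with an arrival or a start, so a cycle contains on average at most $(\lambda+\bl)E\tau$ segments.

\begin{lemma}\label{segments}
Choose as epochs the $(m,\eps x)$-epochs and the arrivals of batches larger than $\eps x$. Let $r>0$. If $\eps$ is small enough, the expected number of ordinary segments in which $U$ exceeds $x$ is $O(x^{-r})$. Moreover, writing $U_n^-=U(\xi_n^-)$, we have for $x\ge1$
\begin{equation}\label{Utail}
E\Big[\int_0^\tau\1\{U>x\}\,dt+\#\{n\le N(\tau):U_n^->x\}\Big]\le Cx\varphi(x).
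\end{equation}
\end{lemma}

\begin{proof}
Put $y=\eps x$. The residual $R_{(k+1)}$ can jump above $y$ only at an $(m,y)$-epoch. So an ordinary segment begins with $U\le Cy$ and lasts no longer than the corresponding $\tau[y]$. By Lemma~\ref{drift}(iii), $U$ exceeds $x$ in it with probability at most $y^{\theta_0(C-1/\eps)}$. This proves the first claim.

Together with Lemma~\ref{epochs}(i), it shows that $U$ exceeds $x/2$ in $O(\varphi(x))$ segments on average. By Lemma~\ref{drift}(ii), each of them contributes on average at most $Cx$ to the time and to the number of starts with $U\in(x,2x]$. Summing over the intervals $(2^ix,2^{i+1}x]$ gives (\ref{Utail}).
\end{proof}

\section{Refined equivalence theorem}\label{sec:main}

In this section $\rho$ is not an integer and $\mu<\infty$. Put
\[
\kappa=\frac{k}{\beta_1\mu(\rho-k)} .
\]
For $y\in(0,\infty)^m$, the path $q_y$ rises with slope $(\rho-k)/\beta_1$ until time $y_*=\min_iy_i$. It then falls to $0$, with slope at most $-(k+1-\rho)/\beta_1$. Thus $\ell(y)\le Cy_*$, and $\ell(y)>0$ exactly when $y_*>\beta_1/(\rho-k)$. It follows that $0<\Phi_m<\infty$.

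\begin{theorem}[Main theorem]\label{main}
Assume A1 and A2, and suppose that $\rho<c$ is not an integer. As $j\to\infty$,
\begin{equation}\label{first}
P\{L_\mu>j\}\sim P\{L_\infty>j\}\sim\Phi_m\,(j\oB(j))^m+\frac{\lambda\beta_1}{c-\rho}\int_j^\infty\oX(x)\,dx ,
\end{equation}
and $P\{L_\mu>j\}/P\{L_\infty>j\}=1+O(j^{-1}\log j)$. If A3 also holds, then
\begin{equation}\label{second}
P\{L_\mu>j\}-P\{L_\infty>j\}=\frac{\log j}j\Big[\kappa\,m(a-1)\,\Phi_m\,(j\oB(j))^m+o(P\{L_\infty>j\})\Big].
\end{equation}
In particular, under A3, if $\rho>1$ and $\oX=o(n_m)$, then
\begin{equation}\label{ratio}
\frac{P\{L_\mu>j\}}{P\{L_\infty>j\}}-1\sim\frac{k(c-k)(a-1)}{\beta_1\mu(\rho-k)}\cdot\frac{\log j}j .
\end{equation}
\end{theorem}

The difference of the two tails equals $P\{j<L_\mu\le j+\Delta\}$. By Theorem~\ref{key}, only a window of width $O(\log j)$ matters. We estimate the probability of this window through the time taken to cross it, so no local assumption on any distribution is needed.

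\begin{lemma}\label{local}
Let $j\to\infty$ through real values, let $w=\log j$, and fix $D>0$. Then
\begin{equation}\label{loc1}
P\{j<L_\mu\le j+Dw\}=Dw\Big[m(a-1)\Phi_mn_m(j)+\frac{\lambda\beta_1}{c-\rho}\oX(j)+o(\varphi(j))\Big].
\end{equation}
If A3 holds and $D>\kappa$, then
\begin{equation}\label{loc2}
P\{j<L_\mu\le j+\min(\Delta,Dw)\}=w\big[\kappa\,m(a-1)\Phi_mn_m(j)+o(\varphi(j))\big].
\end{equation}
\end{lemma}

\begin{proof}
Choose as epochs the $(m,\eps j)$-epochs and the arrivals of batches larger than $\eps j$, where $\eps<\min(1,\beta_1/(\rho-k))$ is small. Let $\Theta$ and $\Theta'\le\Theta$ be the times that a segment spends in the two events. By (\ref{cycle}), we must add these over the segments of a cycle.

By Lemma~\ref{drift}(ii), from any state the mean time spent in the window before $\tau_0$ is at most $Cw$. The Markov property then bounds its second moment by $2C^2w^2$. So ordinary segments contribute $o(w\varphi(j))$, by Lemma~\ref{segments}. The same holds for segments that begin at an epoch of both kinds, since their expected number is $O(\oX(\eps j)\oB(\eps j))$.

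The expected number of other segments is $O(\varphi(j))$, and $\Theta/w$ is uniformly integrable. It is therefore enough to find the limits in probability of $\Theta/w$ and $\Theta'/w$. Steps~1--4 treat $(m,\eps j)$-epochs, and Step~5 treats large batches.

\smallskip\noindent{\it Step 1: the two crossings.}
Move the time origin to the epoch. By Lemma~\ref{epochs}(ii), we may consider a sequence of histories for which the $m$ long residuals, divided by $j$, tend to some $y\in(\eps,\infty)^m$, while $Q(0)$, $M(0)$ and the other residuals stay bounded. Write $q=q_y$. Discarding a $\nu_m$-null set, we assume $q(y_i)\ne1$ for all $i$.

By Lemma~\ref{drift}(i), $\tau_0=O(j)$. With probability tending to one, no further epoch occurs in such a time, so the segment lasts until $\tau_0$. If $q(y_*)<1$, Lemma~\ref{fluid} gives $P\{\Theta=0\}\to1$.

Otherwise $q$ crosses level $1$ at times $t_1<y_*<t_2$. Choose $\eta>0$ such that $q(t_2+2\eta)>0$ and the intervals $[t_i,t_i+2\eta]$ contain no coordinate of $y$. Let $\zeta_1$ be the first time with $L>j$. Let $\zeta_2$ be the first time with $L\le j+Dw$ after one of the long services has ended. By Lemma~\ref{fluid}, $\zeta_i/j\to t_i$. Moreover, with probability tending to one, $\tau_0>(t_2+2\eta)j$ and the window is visited only during the two intervals $[\zeta_i,\zeta_i+\eta j]$.

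\smallskip\noindent{\it Step 2: the state at a crossing.}
Put $j_1=j$ and $j_2=j+Dw$. We claim that $Q(\zeta_i)-j_i$ is tight, and that so are the residuals at $\zeta_i$ other than the long ones.

Downward jumps of $L$ are at most $c$, which settles $Q(\zeta_2)$. By Lemma~\ref{drift}(ii), the probability that a batch takes $Q$ from at most $j$ to above $j+n$ before $\tau_0$ is at most $C\sum_{s\ge n}\oX(s)$. This settles $Q(\zeta_1)$.

Suppose now that $|Q(\zeta_i)-j_i|\le n$, and that a service started at orbit size $s$ is in progress at $\zeta_i$. Then at least $|s-j_i|-n-1$ customer arrivals and further starts occur during that service. By (\ref{starts}), the number of these in time $x$ is stochastically bounded, uniformly in the state, by a variable with mean at most $C(1+x)$. By Lemma~\ref{drift}(ii), the mean number of starts at each level $s$ is at most $C$. Summing over $s$, the expected number of such services that are longer than $x_1$ is at most $CE[n+1+B;\,B>x_1]$. This tends to $0$ as $x_1\to\infty$, which proves the claim.

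\smallskip\noindent{\it Step 3: motion through the window.}
Apply (\ref{balance}) from time $\zeta_i$. During the next $\eta j$ units of time no long service ends, and $I$ increases by $O(1)$ by Lemma~\ref{fluid}. With Step~2 and the strong law, this gives
\begin{equation}\label{motion}
L(\zeta_i+t)=j_i+q'(t_i)\,t+o(t)+O(1),\qquad 0\le t\le\eta j .
\end{equation}
Hence, with probability tending to one, the window is visited only during $[\zeta_i,\zeta_i+Cw]$, $i=1,2$, and
\[
\Theta/w\to D\,\psi(y),\qquad \psi(y):=\frac1{|q'(t_1)|}+\frac1{|q'(t_2)|}.
\]
We put $\psi(y)=0$ when $q(y_*)<1$.

Let $\ell_v(y)$ be the time that $q_y$ spends above level $v$. It is Lipschitz in $v$, uniformly in $y$, and its derivative at $v=1$ is $-\psi(y)$. For $v$ near $1$ it vanishes outside a set of finite $\nu_m$-measure. By homogeneity, $\int\ell_v\,d\nu_m=v^{-m(a-1)}\Phi_m$. Differentiating gives
\begin{equation}\label{psi}
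\int\psi\,d\nu_m=m(a-1)\Phi_m .
\end{equation}

\noindent{\it Step 4: the size of $\Delta$ at a crossing.}
Assume A3. Let $W(t)$ be the work done by the standard queue minus the work done by the retrial queue since the cycle began. Then
\begin{equation}\label{W}
W(t)=W(0)+I(t)-I_\infty(t)=\sum_{N(t)<n\le N_\infty(t)}B_n+\sum_iR_i(t)-\sum_iR_i^\infty(t).
\end{equation}
Also $0\le W(0)\le2cM(0)$. Indeed, a service in progress in the retrial queue contributes at most its $d_n$, and the services not yet started there contribute at most $cM(0)$ in total, by (\ref{lagcount}).

Until the first long service ends, Lemma~\ref{sat} gives $I(t)=\beta_1\kappa\log t+o(\log t)$. From then until $(t_2+2\eta)j$, the increase of $I$ is $O(1)$. By Lemma~\ref{path}, $M(t)\le M(0)+I(t)$. By (\ref{capacity}) and (\ref{lagcount}),
\begin{equation}\label{between}
\sum_{N(t)<n\le N_\infty(t)}\min(B_n,1)\le c\,(M(t)+1).
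\end{equation}
So the strong law gives $Q(t)-Q_\infty(t)=o(t)$ for $t\le(t_2+2\eta)j$. In this range, after a tight time, $Q(t)$ exceeds a positive multiple of $t$, by Lemmas~\ref{sat} and~\ref{fluid}. Hence $Q_\infty(t)>0$ after a tight time, and $I_\infty=O(1)$. The first expression in (\ref{W}) now shows that
\[
W(t)=\beta_1\kappa w+o(w)\qquad\mbox{uniformly on }[\zeta_i,\zeta_i+Cw].
\]

We evaluate the second expression on the same interval. The lengths $B_n$ with $n>N(\zeta_i)$ are independent copies of $B$. By (\ref{starts}) and (\ref{between}), only $O(w)$ of them are involved. So each of them is $o(w)$, and the first sum is $\beta_1(N_\infty(t)-N(t))+o(w)$.

For a service with $n\le N(\zeta_i)$, the difference between its two residuals is nonnegative. It is at most $d_n$, and at most its residual in the retrial queue. So it is at most $M(0)$ for the long services, and it is tight for the others by Step~2.

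With (\ref{lagcount}) we conclude that $\Delta(t)=\kappa w+o(w)$ uniformly on $[\zeta_i,\zeta_i+Cw]$. Then (\ref{motion}) gives $\Theta'/w\to\kappa\psi(y)$.

\smallskip\noindent{\it Step 5: large batches.}
If $\oX=o(n_m)$, these segments contribute $o(w\varphi(j))$. Otherwise $\oX$ is regularly varying. A cycle contains on average $\lambda E\tau$ batches, and the size of each is independent of the past. So we may assume that $Q(0)/j\to q_0\ne1$, with bounded residuals and bounded $M(0)$.

If $q_0<1$, then $P\{\Theta=0\}\to1$. If $q_0>1$, there is one crossing, with slope $-(c-\rho)/\beta_1$. Steps~2 and~3 apply to it and give $\Theta/w\to D\beta_1/(c-\rho)$. Until this crossing is complete, $I$ and hence $M$ remain $O(1)$. So (\ref{between}) gives $\Delta=o(w)$ during the crossing, and $\Theta'/w\to0$.

Adding the contributions, and using Lemma~\ref{epochs}(ii) and (\ref{psi}), we obtain (\ref{loc1}) and (\ref{loc2}).
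\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Sum (\ref{loc1}), with $D=1$, over the consecutive windows given by $x_0=j$ and $x_{i+1}=x_i+\log x_i$. By Karamata's theorem, $P\{L_\mu>j\}$ is asymptotic to the right side of (\ref{first}), which is of order $j\varphi(j)$.

By Theorem~\ref{key} we can choose $D>\kappa$ such that $P\{\Delta>D\log j\}=o(\varphi(j))$. Then
\[
P\{L_\mu>j\}-P\{L_\infty>j\}=P\{j<L_\mu\le j+\min(\Delta,D\log j)\}+o(\varphi(j)).
\]
By (\ref{loc1}) this is $O(\varphi(j)\log j)$, which proves (\ref{first}) and the bound on the ratio. Under A3, (\ref{loc2}) gives (\ref{second}), and (\ref{ratio}) follows.
\end{proof}

\begin{remark}
For $c=1$ we have $\Phi_1=\bl^{\,a}/((a-1)(1-\rho))$, and (\ref{first}) is the first-order formula of~\cite{LMZ}. In that case $\kappa=0$, which agrees with the relative error of order $1/j$ found there.
\end{remark}

\section{Integer loads and the failure of equivalence}\label{sec:int}

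Now let $\rho=k\in\{1,\dots,c-1\}$. With $m$ servers blocked, the rest of the system is critical. The orbit can then reach level $j$ through $m+1$ services of length of order $j$, or through diffusive fluctuation during $m$ services of length of order $j^2$. For the standard two-server queue these are the two mechanisms of Blanchet and Murthy~\cite{BM}. Retrials affect the second one at leading order. Put
\[
v^2=\lambda\beta_1^2EX^2+\bl\,{\rm Var}(B),\qquad \delta_\mu=1+\frac{2\rho}{\mu v^2},\qquad
\Psi_\mu=\frac{\bl}{a-1}\Big(\frac{2v^2}{\beta_1^2}\Big)^{a-1}\frac{\Gamma(\delta_\mu/2+a-1)}{\Gamma(\delta_\mu/2)} .
\]

\begin{theorem}\label{integer}
Let $\rho<c$ be an integer. Assume A1 with $a>2$, assume A3, and suppose that $X$ has finite moments of all orders. Let $0<\mu\le\infty$.
\begin{description}
\item[(i)] If $\rho\le c-2$, then $P\{L_\mu>j\}\sim\Phi_{m+1}(j\oB(j))^{m+1}$, where $0<\Phi_{m+1}<\infty$. In particular, (\ref{equiv}) holds.
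\item[(ii)] If $\rho=c-1$, then
\begin{equation}\label{crit}
P\{L_\mu>j\}\sim\Phi_2\,j^2\oB(j)^2+\Psi_\mu\,j^2\oB(j^2),\qquad \Phi_2=\frac{(2a-3)\,\bl^2\beta_1^{2-2a}}{(a-1)^2(a-2)} .
\end{equation}
For $\mu<\infty$, (\ref{equiv}) holds if and only if $\oB(j^2)=o(\oB(j)^2)$. It therefore fails whenever $x^a\oB(x)$ has a finite positive limit.
\end{description}
\end{theorem}

The proof uses two lemmas. For one server and single arrivals, the number $\delta_\mu$ in the first is the shape parameter of the classical heavy-traffic gamma limit; see~\cite{FT}.

\begin{lemma}\label{bessel}
For the queue with $k=\rho$ servers, started from a bounded set of states, and for each $t>0$,
\[
P\{Q(j^2t)>j+O(1)\}\to P\{v^2t\,\chi^2_{\delta_\mu}>\beta_1^2\},
\]
where $\chi^2_\delta$ is chi-square with $\delta$ degrees of freedom.
\end{lemma}

\begin{proof}
Let $V=\beta_1Q+\sum_iR_i$. By Fact~A, $V=V(0)+G+I$. Hence
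\[
V(t)^2=V(0)^2+2\int_0^tV(s-)\,dG(s)+[G](t)+2\int_0^tV\,dI .
\]
By (\ref{satlln}), $N(t)=\bl t+o(t)$. Donsker's theorem and a time change show that $G(j^2\cdot)/j$ converges to $v\mathcal W$, where $\mathcal W$ is a Brownian motion. The strong law gives $[G](t)/t\to v^2$ in probability. Here the cross terms from simultaneous jumps form a martingale with variance $O(t)$, so they do not contribute. For every $x$,
\[
\int_0^t\sum_iR_i\,dI\le O(1)+kxI(t)+k\sum_{n\le N(t)}B_n^2\1\{B_n>x\},
\]
so this integral is $o(t)$. By (\ref{QdI}), $\int_0^tV\,dI=kt/\mu+o(t)$.

Lemma~\ref{KP} now shows that $V(j^2\cdot)^2/(vj)^2$ converges to the solution of
\[
d\mathcal Y=\delta_\mu\,dt+2\sqrt{|\mathcal Y|}\,d\mathcal W,\qquad \mathcal Y(0)=0 .
\]
This is a squared Bessel process, and $\mathcal Y(t)$ has the law of $t\chi^2_{\delta_\mu}$. Finally, $EB^2<\infty$ implies that the residuals at time $j^2t$ are $o(j)$.
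\end{proof}

\begin{lemma}\label{short}
Let $r>0$, and let $\eps>0$ be small enough. For large $j$ and $x\ge j$, consider an initial state with
\[
Q\le2\eps j,\qquad R_{(k)}\le\eps j,\qquad R_{(k+1)}\le x .
\]
Let $\tau^*$ be the first time at which one of the last two inequalities fails, or a batch larger than $\eps j$ arrives, or $U\le u_0$. Then, with $C$ depending on $r$ and $\eps$,
\[
P\{\tau^*>t\}\le Ce^{-\gamma t/x},\qquad E\int_0^{\tau^*}\1\{L>j\}\,dt\le Cx\min\big(1,(x/j^2)^r\big).
\]
\end{lemma}

\begin{proof}
We have $U(0)\le Cx$ and $\tau^*\le\tau[x]$. So Lemma~\ref{drift}(iii) with $\theta=1/x$ gives the first bound.

Let $V=\beta_1Q+\sum_{i\le k}R_{(i)}$. It does not increase between jumps, and it decreases at rate $k=\rho$ when all servers are busy. A start adds $\min(B,R_{(k+1)})-\beta_1$ to it. Before $\tau^*$ this is at most $\min(B,\eps j)-\beta_1$. Let $\widetilde G$ be defined like $G$, with batch sizes and service times truncated at $\eps j$ and centred at their truncated means. For $s<t<\tau^*$,
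\[
V(t)-V(s)\le\widetilde G(t)-\widetilde G(s)+k\,(I(t)-I(s)).
\]
Suppose that $L(t)>j$ and $t<\tau^*$. Let $s$ be the supremum of the earlier times with $Q\le2\eps j$. Then $V(s)\le(3\beta_1+k)\eps j$. For small $\eps$ it follows that
\[
\frac{\beta_1j}2\le2\sup_{s\le t}|\widetilde G(s)|+\frac k{2\eps j}\int_0^tQ\,dI .
\]
Put $t'=\max(t,j)$, and suppose that $t'/j^2$ is below a small constant. By (\ref{starts}) and (\ref{idle}), outside an event of probability $Ce^{-t'}$ we have $N(t)\le Ct'$ and the last term is at most $\beta_1j/4$. Apply Lemma~\ref{bennett} to the arrival part and to the service part of $\widetilde G$. Their jumps are at most $(1+\beta_1)\eps j$, and their variances are at most $Ct'$. The exponent in that lemma is then of order $1/\eps$. For small $\eps$ we get
\[
P\{L(t)>j,\ t<\tau^*\}\le C(t'/j^2)^{2r}.
\]
For larger $t'/j^2$ this bound is trivial. Take its geometric mean with the first bound and integrate over $t$. This gives $Cx(x/j^2)^r$. The first bound alone gives $Cx$.
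\end{proof}

\begin{proof}[Proof of Theorem~\ref{integer}]
Fix a large $r$ and a small $\eps<\beta_1$, and put $x_0=j^{3/2}$. We use three types of epoch:
\begin{description}
\item[I.] the $(m+1,\eps j)$-epochs;
\item[II.] the $(m,x_0)$-epochs that are not of type I;
\item[III.] the remaining arrivals of batches larger than $\eps j$.
\end{description}
By (\ref{cycle}), we must add the times with $L>j$ over the resulting segments. By Lemma~\ref{drift}(i), a segment contributes on average at most $1/\gamma$ times its initial value of $U$.

We first record an estimate. By (\ref{jump}), $U(T_n)\le U_n^-+(c+1)(B_n+\dots+B_{n+c})$. These service times are independent of $U_n^-$ and of the event $\{n\le N(\tau)\}$. So (\ref{Utail}) and Karamata's theorem give, for $1\le s<a-1$ and $x\ge y\ge1$,
\begin{equation}\label{UI}
E\sum_{n\le N(\tau)}U(T_n)^s\,\1\{U_n^->y,\ B_n>x\}\le Cx^s\oB(x)\,y\,n_m(y).
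\end{equation}

\smallskip\noindent{\it Negligible segments.}
An ordinary segment satisfies the hypotheses of Lemma~\ref{short} with $x=x_0$, and it ends by $\tau^*$. So ordinary segments contribute $O(j^{(3-r)/2})$. Type~III segments contribute at most
\[
C\,E[X;X>\eps j]\;E\int_0^\tau(1+U)\,dt .
\]
The last factor is finite by (\ref{Utail}), so this is smaller than any power of $j$. For type~II segments that begin with $Q>2\eps j$, use (\ref{UI}) with $s=1$, $x=x_0$ and $y=2b_1\eps j$. They contribute $O(x_0\oB(x_0)\,jn_m(j))=o(jn_{m+1}(j))$.

\smallskip\noindent{\it Type I.}
At such an epoch, let $n$ be the last service longer than $\eps j$ to start. Before its start, $m$ residuals already exceed $\eps j$, so $U_n^->\eps j$. By (\ref{UI}) with $s>1$ and $x=y=\eps j$, the ratio $U/j$ is uniformly integrable under the measure of Lemma~\ref{epochs}(ii).

Now let the $m+1$ long residuals, divided by $j$, tend to $y$, and let the rest of the state be $o(j)$. Discarding a null set, assume $\min_iy_i\ne\beta_1$. With probability tending to one, no further epoch occurs in time $O(j)$. Take $D$ so large that all components of the fluid limit vanish at time $D$. By Lemma~\ref{fluid}, the mean time with $L>j$ in the segment up to time $Dj$ is $j\ell(y)+o(j)$.

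Also, $U(Dj)/j$ tends to $0$ in probability, and it is bounded in $L^2$ by (\ref{starts}) and (\ref{jump}). So, by Lemma~\ref{drift}(i), the rest of the segment has mean length $o(j)$. Lemma~\ref{epochs}(ii) now shows that $\Phi_{m+1}<\infty$ and that type~I segments contribute
\[
(\Phi_{m+1}+o(1))\,E\tau\,(j\oB(j))^{m+1}.
\]
Here we used that $\ell(y)>0$ exactly when $\min_iy_i>\beta_1$.

\smallskip\noindent{\it Type II with $Q\le2\eps j$.}
At such an epoch $R_{(k)}\le\eps j$, since it is not of type~I. So Lemma~\ref{short} applies with $x=R_{(k+1)}$, and the segment ends by $\tau^*$. The service that has just started is among the $m$ largest residuals. Hence, for $x'\ge x_0$, an epoch of this kind with $R_{(k+1)}>x'$ is an $(m,x')$-epoch.

By Lemma~\ref{epochs}(i), the total contribution is at most $C\sum_xx\min(1,(x/j^2)^r)\,n_m(x)$, where $x$ runs over $x_0,2x_0,4x_0,\dots$. By Potter's bounds this is $O((j^2\oB(j^2))^m)$. Moreover, the terms with $x\notin[\eta j^2,j^2/\eta]$ form a fraction of this bound that tends to $0$ with $\eta$. If $m\ge2$, then $2m>m+1$, so type~II segments are negligible. This proves (i).

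Let $m=1$. By Lemma~\ref{epochs}(ii) with $l=1$, it remains to consider one service of length $(y+o(1))j^2$, with the rest of the state bounded. With probability tending to one no further epoch occurs during this service, because $j^2(\oB(\eps j)+\oX(\eps j))\to0$. By Lemma~\ref{bessel}, the mean time with $L>j$ during it is
\[
j^2\int_0^yP\{v^2t\chi^2_{\delta_\mu}>\beta_1^2\}\,dt+o(j^2).
\]
When the service ends, $U=o(j^2)$ by Lemma~\ref{fluid}. So the rest of the segment has length $o(j^2)$ in probability. It has mean $o(j^2)$ as well, by the first bound in Lemma~\ref{short}. Integrating against $\nu_1(dy)=\bl ay^{-a-1}dy$ and letting $\eta\downarrow0$, we obtain the constant
\[
\bl\int_0^\infty t^{-a}P\{v^2t\chi^2_{\delta_\mu}>\beta_1^2\}\,dt=\frac{\bl}{a-1}E\Big(\frac{v^2\chi^2_{\delta_\mu}}{\beta_1^2}\Big)^{a-1}=\Psi_\mu .
\]
Thus type~II segments contribute $(\Psi_\mu+o(1))E\tau\,j^2\oB(j^2)$.

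For $\rho=c-1$ we have $\ell(y)=(y_1+y_2-2\beta_1)\1\{y_1,y_2>\beta_1\}$, and integration gives the stated value of $\Phi_2$. This proves (\ref{crit}). Finally, $\Gamma(s+a-1)/\Gamma(s)$ is strictly increasing in $s$. So $\Psi_\mu>\Psi_\infty$ for $\mu<\infty$, and the criterion for (\ref{equiv}) follows.
\end{proof}

\section{Examples and discussion}\label{sec:ex}

In both examples customers arrive singly, and the service time is Pareto: $\oB(x)=(1+x/b)^{-a}$, so that $\beta_1=b/(a-1)$.

\subsection{Example A: a logarithmic correction}

Let $c\ge2$ and $c-1<\rho<c$. Then $m=1$ and $\ell(y)=(y-\beta_1/(\rho-c+1))^+/(c-\rho)$. Theorem~\ref{main} gives
\[
P\{L_\infty>j\}\sim\frac{\rho}{c-\rho}\Big(\frac{(a-1)(\rho-c+1)}{j}\Big)^{a-1},\qquad
\frac{P\{L_\mu>j\}}{P\{L_\infty>j\}}-1\sim\frac{(a-1)(c-1)}{\beta_1\mu(\rho-c+1)}\cdot\frac{\log j}j .
\]
The coefficient of the correction tends to infinity as $\rho\downarrow c-1$.

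\subsection{Example B: failure of equivalence with two servers}

Let $c=2$, $\lambda=1$, $a=3$ and $b=2$. Then $\rho=\beta_1=1$, $v^2=4$ and $\delta_\mu=1+1/(2\mu)$. Also $\Phi_2=3/4$ and $\Psi_\mu=8\delta_\mu(\delta_\mu+2)$. Theorem~\ref{integer} gives
\[
P\{L_\infty>j\}\sim240\,j^{-4},\qquad
\lim_{j\to\infty}\frac{P\{L_\mu>j\}}{P\{L_\infty>j\}}=\Big(1+\frac1{3\mu}\Big)\Big(1+\frac1{5\mu}\Big).
\]

\subsection{Sharpness and remaining questions}

The examples show that Theorem~\ref{key} is sharp in two respects. In Example~B, no coupling gives $L_\mu-L_\infty$ an exponential moment, since the proof of Corollary~\ref{cor} would then yield (\ref{equiv}). In Example~A, no coupling gives it exponential moments of all orders. Otherwise (\ref{loc1}), with $D$ arbitrarily small, would make the relative difference $o(j^{-1}\log j)$.

Three questions are not settled here. When $\rho<1$, or when large batches dominate, (\ref{second}) shows only that the relative difference is $o(j^{-1}\log j)$; the single-server result of~\cite{LMZ} suggests the order $1/j$. At integer loads we have not treated $a\le2$ or regularly varying batches. Finally, Corollary~\ref{cor} does not cover subexponential tails that violate (\ref{sqrt}), which are allowed in~\cite{SLL} for one server.

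\appendix
\section{Results quoted from the literature}

\begin{lemma}[Karamata's theorem and Potter's bounds; see \cite{BGT}, Section~1.5]
Let $f>0$ be regularly varying with index $-s$. If $s>1$, then $\int_x^\infty f(t)\,dt\sim xf(x)/(s-1)$. For each $\eta>0$ and all large $x,y$,
\[
f(y)/f(x)\le2\max\big((y/x)^{-s+\eta},(y/x)^{-s-\eta}\big).
\]
\end{lemma}

\begin{lemma}[Bennett's inequality \cite{Be}, in maximal form]\label{bennett}
Let $F$ be a centred random walk or a compensated compound Poisson process, with jumps bounded in absolute value by $b$. If ${\rm Var}\,F(t)\le s$, then for $x>0$,
\[
P\Big\{\sup_{u\le t}|F(u)|\ge x\Big\}\le2\Big(\frac{es}{xb}\Big)^{x/b}.
\]
\end{lemma}

\begin{lemma}[Kurtz and Protter \cite{KP}, Theorem~5.4]\label{KP}
Let $G_n$ be martingales with $\sup_nE[G_n](t)<\infty$ for each $t$. Let $F_n$ be adapted c\`adl\`ag processes with $(F_n,G_n)\Rightarrow(F,G)$. Let $g$ be continuous, and suppose that $\mathcal Y_n=F_n+\int g(\mathcal Y_n(s-))\,dG_n(s)$. If the equation $\mathcal Y=F+\int g(\mathcal Y(s-))\,dG(s)$ has a global solution and weak local uniqueness holds, then $\mathcal Y_n\Rightarrow\mathcal Y$.
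\end{lemma}

For existence, pathwise uniqueness and the marginal laws of the squared Bessel equation, see Revuz and Yor~\cite{RY}, Chapter~XI.

\end{document}
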